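\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the fractional Harnack inequality]{Fractional elliptic equations in nondivergence form: a short proof of the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequality and H\"older estimate of Stinga and Vaughan for the equation $(-a^{ij}(x)\partial_{ij})^su=f$, $0<s<1$, and for its extension problem with bounded, measurable coefficients. Away from the hyperplane where the extension equation degenerates, the classical Harnack inequality bounds a positive solution from above and below by powers of the distance to that hyperplane. Two barriers, given by a single formula on a thin lens, turn these into uniform bounds.
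\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

In this paper, we give a new proof of the interior Harnack inequality for the operators
\[
L^s=(-a^{ij}(x)\partial_{ij})^s\quad\hbox{in}~\Omega,\qquad 0<s<1,
\]
established by Stinga and Vaughan in \cite{SV}. We work in their setting. The bounded domain $\Omega\subset\R^n$, $n\geq1$, has the uniform exterior cone property, and the coefficients are symmetric, H\"older continuous, and satisfy
\begin{equation}\label{eq:ellipticity}
\lambda|\xi|^2\leq a^{ij}\xi_i\xi_j\leq\Lambda|\xi|^2\quad\hbox{for all}~\xi\in\R^n.
\end{equation}
There is no loss in taking $0<\lambda\leq1\leq\Lambda$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$ and $s$.

Let $C_0(\Omega)$ be the space of continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. The operator $L=-a^{ij}(x)\partial_{ij}$ is given the domain
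\[
\Dom(L)=\{u\in C_0(\Omega)\cap W^{2,n}_{\loc}(\Omega):Lu\in C_0(\Omega)\}.
\]
The definition of $L^s$ rests on the associated $C_0$-semigroup $\{e^{-tL}\}_{t\geq0}$ on $C_0(\Omega)$, whose operator norm decays exponentially, see \cite[Proposition~4.7]{AS}. Namely,
\begin{equation}\label{eq:Ls}
L^su=\frac{1}{\Gamma(-s)}\int_0^\infty\big(e^{-tL}u-u\big)\,\frac{dt}{t^{1+s}},\qquad u\in\Dom(L).
\end{equation}

The following is the main theorem of \cite{SV}, Theorem 1.1 there, with the explicit values $\kappa=1/2$ and $\hat K=2$ for its two geometric constants.

\begin{thm}\label{thm:main}
Let $\Omega$ be as above and let $a^{ij}\in C^\alpha(\Omega)\cap L^\infty(\Omega)$, $0<\alpha<1$, be symmetric and satisfy \eqref{eq:ellipticity}. There are universal constants $C>1$ and $0<\alpha_0<1$ with the following property. Suppose that $B_{2R}=B_{2R}(x_0)\subset\subset\Omega$, $f\in C_0(\Omega)$, $u\in\Dom(L)$, and $L^su=f$ in $B_{2R}$. If $u\geq0$ in $\Omega$, then
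\begin{equation}\label{eq:harnack-u}
\sup_{B_{R/2}}u\leq C\Big(\inf_{B_{R/2}}u+\|f\|_{L^\infty(B_{2R})}R^{2s}\Big).
\end{equation}
Whatever the sign of $u$, for all $x\in B_{2R}$,
\begin{equation}\label{eq:holder-u}
|u(x)-u(x_0)|\leq C\Big(\frac{|x-x_0|}{2R}\Big)^{\alpha_0}\Big(\sup_\Omega|u|+\|f\|_{L^\infty(B_{2R})}R^{2s}\Big).
\end{equation}
\end{thm}

Before \cite{SV}, Maldonado--Stinga \cite{MS} had treated fractional powers of the linearized Monge--Amp\`ere operator, which also has a divergence structure. Aimar--Beltritti--G\'omez--Rios \cite{ABGR} had obtained regularity results for fractional powers of nondivergence form operators whose coefficients have small BMO norm.

In \cite{SV}, Theorem \ref{thm:main} is deduced from a local result in one more variable, in which the coefficients need only be measurable. We prove that result, \cite[Theorem~1.3]{SV}, as well. To state it, write $P=(x,z)\in\R^{n+1}$ and set
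\begin{gather*}
\Phi(P)=\frac12|x|^2+h(z),\qquad h(z)=\frac{s^2}{1-s}|z|^{1/s},\\
\delta_\Phi(P_0,P)=\Phi(P)-\Phi(P_0)-\nabla\Phi(P_0)\cdot(P-P_0).
\end{gather*}
The sets $S_R(P_0)=\{P:\delta_\Phi(P_0,P)<R\}$ are the Monge--Amp\`ere sections of $\Phi$.

\begin{thm}\label{thm:extension}
Let $\Omega$ be any bounded domain, let $a^{ij}(x)$ be bounded, measurable and satisfy \eqref{eq:ellipticity} a.e.~in $\Omega$, and let $f\in L^\infty(\Omega)$. There are constants $0<\kappa_0<1<\hat K_0$, depending only on $s$, and universal constants $C>1$ and $0<\alpha_1<1/2$ with the following property. Suppose that $S=S_{\hat K_0R}(P_0)\subset\subset\Omega\times\R$, that $U\in C^2(S\setminus\{z=0\})\cap C(S)$ is even in $z$, that $\partial_{z+}U\in C(S\cap\{z\geq0\})$, and that
\begin{equation}\label{eq:U}
\begin{cases}
a^{ij}(x)\partial_{ij}U+|z|^{2-\frac1s}\partial_{zz}U=0&\hbox{in}~S\cap\{z\neq0\}\\
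-\partial_{z+}U=f&\hbox{on}~S\cap\{z=0\}.
\end{cases}
\end{equation}
If $U\geq0$, then
\begin{equation}\label{eq:harnack-U}
\sup_{S_{\kappa_0R}(P_0)}U\leq C\Big(\inf_{S_{\kappa_0R}(P_0)}U+\|f\|_{L^\infty(S\cap\{z=0\})}R^s\Big).
\end{equation}
Whatever the sign of $U$, for all $P\in S$,
\begin{equation}\label{eq:holder-U}
|U(P)-U(P_0)|\leq C\Big(\frac{\delta_\Phi(P_0,P)}{\hat K_0R}\Big)^{\alpha_1}\Big(\sup_S|U|+\|f\|_{L^\infty(S\cap\{z=0\})}R^s\Big).
\end{equation}
The norm of $f$ is read as zero when $S$ misses $\{z=0\}$.
\end{thm}

Stinga and Vaughan prove Theorem \ref{thm:extension} by rebuilding the Krylov--Safonov theory in the geometry of $\Phi$, following Savin's sliding paraboloids \cite{Savin}. This takes the doubling and engulfing properties of sections, a contact set estimate that accounts for the Neumann data, barriers constructed in four cases, a localization lemma, and a covering lemma for Monge--Amp\`ere cubes. In \cite{SV2} they extend the same method to viscosity solutions, which we do not consider. We know of no other proof.

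Our argument uses none of these tools. After a change of variables $z\mapsto y$, the equation is uniformly elliptic, with a scale invariant bound on its drift, in each ball of radius $y/2$ centered at a point $(x,y)$, $y>0$. Hence a positive solution $V$ with $V(0,1)=1$ satisfies $cy^N\leq V\leq Cy^{-N}$, by a chain of classical Harnack inequalities. We use these bounds on the top of the thin lens
\[
0\leq y\leq\eps d(x),\qquad d(x)=1-|x|^2,
\]
where they read $cd^N\leq V\leq Cd^{-N}$. The functions
\[
\phi_\pm=d^{\pm N}\Big(2\pm\frac{y^2}{\eps^2d^2}\Big)
\]
are comparable to $d^{\pm N}$ in the lens and have zero Neumann data. For small $\eps$, $\phi_+$ is a subsolution and $\phi_-$ is a supersolution. The maximum principle then carries both bounds down to $\{y=0\}$, up to an error controlled by $f$, and this is the Harnack inequality. The computation is the same for all $0<s<1$.

The closest earlier argument we know is that of De Silva--Savin \cite[Section~7]{DS}, see also \cite{DS2}. For a Neumann problem with the same kind of singular drift, they combine the interior Harnack inequality with an explicit lower barrier in a thin cylinder to obtain a H\"older estimate. Our lower bound is a version of their idea. Power bounds along Harnack chains are the usual first step toward Carleson estimates, as in Caffarelli--Fabes--Mortola--Salsa \cite{CFMS}, and comparison on lens-shaped regions appears in Serrin's work \cite{Serrin}. What we add is the use of the unbounded supersolution $\phi_-$, which gives the upper bound by the same single comparison as the lower bound.

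The Harnack inequality of Krylov--Safonov \cite{KS} enters only in its interior, uniformly elliptic form, on balls that stay away from $\{y=0\}$. It is a textbook result, but we include a proof so that the whole argument can be checked here. No lemma of \cite{SV} is used.

Section \ref{sec:extension} sets up the extension problem, and Section \ref{sec:MA} compares sections with Euclidean balls. Section \ref{sec:reductions} reduces Theorem \ref{thm:extension} to an estimate in one half ball. The chain estimate and the barriers are in Section \ref{sec:barriers}, and the proofs are completed in Section \ref{sec:proofs}. Appendix \ref{sec:KS} treats the uniformly elliptic case.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional powers and the extension problem}\label{sec:extension}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The local problem}

We write $X=(x,y)\in\R^{n+1}$. Open Euclidean balls in $\R^{n+1}$ are denoted by $\cB_r(X_0)$, the center being omitted when it is the origin, and $\cB^+=\cB\cap\{y\geq0\}$. Put
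\[
\cL V=a^{ij}\partial_{ij}V+\partial_{yy}V+\frac{1-2s}{y}\partial_yV,\qquad
\cN V(x)=\lim_{y\to0^+}\frac{V(x,y)-V(x,0)}{y^{2s}},
\]
where $\partial_{ij}$ acts on $x$. Observe that
\begin{equation}\label{eq:powers}
\cL y^{2s}=0,\quad\cN y^{2s}=1,\qquad\cL y^2=4(1-s),\quad\cN y^2=0.
\end{equation}

\begin{defn}
Let $\cB$ be a ball and $F\geq0$. The class $\cS(\cB^+,F)$ consists of all $V\in C(\cB^+)\cap C^2(\cB\cap\{y>0\})$ such that
\begin{enumerate}
\item $\cL V=0$ in $\cB\cap\{y>0\}$, for some symmetric coefficients $a^{ij}(x,y)$ satisfying \eqref{eq:ellipticity} at every point;
\item $\cN V$ exists and $|\cN V|\leq F$ at every point of $\cB\cap\{y=0\}$.
\end{enumerate}
\end{defn}

Adding a constant to $V$ preserves these conditions. So does the rescaling $V(x_0+rx,ry)$, with $F$ replaced by $Fr^{2s}$.

\begin{rem}\label{rem:ae}
It is enough that the equation and \eqref{eq:ellipticity} hold almost everywhere. At an exceptional point $X$, redefine $(a^{ij})$ as a subsequential limit of its values at good points $X_k\to X$. The equation then holds at $X$ because $V$ is $C^2$. Also, only the symmetric part of $(a^{ij})$ affects $\cL V$.
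\end{rem}

Next we state the classical Harnack inequality, see \cite[Corollary~9.25]{GT} or Appendix \ref{sec:KS}.

\begin{thm}[Krylov--Safonov]\label{thm:KS}
Let $v\geq0$ be a $C^2$ solution to $\tr(AD^2v)+b\cdot\nabla v=0$ in $\cB_{2r}(X_0)$, where $A(X)$ is symmetric with eigenvalues in $[\lambda,\Lambda]$ and $|b(X)|\leq1/r$. Then, for some $H=H(n,\lambda,\Lambda)>1$,
\begin{equation}\label{eq:KS}
\max_{\overline{\cB}_r(X_0)}v\leq H\min_{\overline{\cB}_r(X_0)}v.
\end{equation}
\end{thm}

If $y_0\geq4r$, then $|1-2s|/y\leq1/r$ in $\cB_{2r}(X_0)$. Thus \eqref{eq:KS} applies to nonnegative solutions of $\cL v=0$ in such a ball.

\subsection{The extension of $u$}

The extension below is due to Caffarelli--Silvestre \cite{CS} for the Laplacian, and its semigroup form to Stinga--Torrea \cite{ST} and Gal\'e--Miana--Stinga \cite{GMS}. We recall the verification.

\begin{lem}\label{lem:extension}
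Let $\Omega$ and $a^{ij}$ be as in Theorem \ref{thm:main} and let $u\in\Dom(L)$. Set $V(\cdot,0)=u$ and, for $y>0$,
\[
V(\cdot,y)=\int_0^\infty k(y,t)\,e^{-tL}u\,dt,\qquad k(y,t)=\frac{y^{2s}e^{-y^2/(4t)}}{4^s\Gamma(s)\,t^{1+s}}.
\]
Then $V\in C(\overline\Omega\times[0,\infty))\cap C^2(\Omega\times(0,\infty))$ and
\[
\cL V=0,\qquad\cN V=\frac{\Gamma(-s)}{4^s\Gamma(s)}L^su,\qquad\min_{\overline\Omega}u\leq V\leq\max_{\overline\Omega}u.
\]
\end{lem}

\begin{proof}
The substitution $\tau=y^2/(4t)$ shows that $\int_0^\infty k\,dt=1$ and
\[
V(\cdot,y)=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}e^{-\tau}\,e^{-\frac{y^2}{4\tau}L}u\,d\tau.
\]
So $y\mapsto V(\cdot,y)$ is continuous from $[0,\infty)$ to $C_0(\Omega)$ and tends to $0$ at infinity. Moreover,
\[
\frac{V(\cdot,y)-u}{y^{2s}}=\frac1{4^s\Gamma(s)}\int_0^\infty e^{-y^2/(4t)}\big(e^{-tL}u-u\big)\,\frac{dt}{t^{1+s}}.
\]
Since $\|e^{-tL}u-u\|_\infty=O(\min\{t,1\})$, dominated convergence and \eqref{eq:Ls} give the formula for $\cN V$.

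The orbit $e^{-tL}u$ is bounded and continuous in the graph norm, so $y\mapsto V(\cdot,y)$ is smooth from $(0,\infty)$ to $\Dom(L)$. The kernel satisfies $k_{yy}+\frac{1-2s}{y}k_y=k_t$, and an integration by parts in $t$ gives $V_{yy}+\frac{1-2s}{y}V_y=LV$. That is, $\cL V=0$.

We have $\Dom(L)\subset W^{2,2}_{\loc}(\Omega)$, by definition if $n\geq2$, and because $w''=-Lw/a^{11}$ if $n=1$. The inclusion is continuous by the closed graph theorem. Hence $V\in W^{2,2}_{\loc}(\Omega\times(0,\infty))$. A $W^{2,2}_{\loc}$ solution of a homogeneous elliptic equation with locally H\"older coefficients is $C^2$ \cite[Theorem~9.19]{GT}, so $V$ is $C^2$.

Finally, $V=0$ on $\partial\Omega\times[0,\infty)$ and $\min u\leq0\leq\max u$. The bounds on $V$ follow from the weak maximum principle in $\Omega\times(1/j,j)$, as $j\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monge--Amp\`ere sections}\label{sec:MA}
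%%%%%%%%%%%%%%%%%%%%%%%%

This section is needed only to match the form of Theorem \ref{thm:extension}. Consider the homeomorphism of $\R^{n+1}$ given by the usual change of variables \cite{CS},
\[
T(x,z)=(x,Y(z)),\qquad Y(z)=2s\operatorname{sgn}(z)|z|^{\frac1{2s}}.
\]
If $U=V\circ T$, then for $z=(y/(2s))^{2s}>0$ the chain rule gives the first identity below, and the definition of $\cN$ gives the second:
\begin{equation}\label{eq:change}
z^{2-\frac1s}\partial_{zz}U=\partial_{yy}V+\frac{1-2s}{y}\partial_yV,\qquad\partial_{z+}U(x,0)=(2s)^{2s}\cN V(x).
\end{equation}

\begin{lem}\label{lem:sections}
There is $\gamma=\gamma(s)\geq2$ such that, for all $P_0,P\in\R^{n+1}$,
\[
\gamma^{-1}|TP-TP_0|^2\leq\delta_\Phi(P_0,P)\leq\gamma|TP-TP_0|^2.
\]
\end{lem}

\begin{proof}
The variable $x$ contributes $\frac12|x-x_0|^2$ to $\delta_\Phi$. It therefore suffices to bound
\[
Q(z_0,z)=\frac{h(z)-h(z_0)-h'(z_0)(z-z_0)}{(Y(z)-Y(z_0))^2}
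\]
between two positive constants. Off the diagonal, $Q$ is continuous, positive and homogeneous of degree zero. Since $h''=(Y')^2>0$ away from $0$, Taylor's formula shows that $Q\to1/2$ at each point $(t,t)$ with $t\neq0$. So $Q$ extends to a positive continuous function on the unit circle, which is compact.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reductions of Theorem \ref{thm:extension}}\label{sec:reductions}
%%%%%%%%%%%%%%%%%%%%%%%%

We first replace sections by balls, and then all balls by a single one. Both steps are routine.

\subsection{First reduction}

\begin{thm}\label{thm:balls}
There are universal constants $C>1$ and $0<\beta<s$ such that the following holds for all $X_0=(x_0,y_0)$ with $y_0\geq0$ and all $V\in\cS(\cB_\rho^+(X_0),F)$. If $V\geq0$, then
\begin{equation}\label{eq:harnack-V}
\sup_{\cB^+_{\rho/24}(X_0)}V\leq C\Big(\inf_{\cB^+_{\rho/24}(X_0)}V+F\rho^{2s}\Big),
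\end{equation}
and $\rho/24$ may be replaced by $\rho/4$ when $y_0=0$. Whatever the sign of $V$, for all $X\in\cB^+_\rho(X_0)$,
\begin{equation}\label{eq:holder-V}
|V(X)-V(X_0)|\leq C\Big(\frac{|X-X_0|}{\rho}\Big)^\beta\Big(\sup_{\cB^+_\rho(X_0)}|V|+F\rho^{2s}\Big).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:extension} from Theorem \ref{thm:balls}]
Reflecting in $z$ if necessary, assume that $P_0=(x_0,z_0)$ has $z_0\geq0$. Take $\kappa_0=1/\gamma$, $\hat K_0=24^2\gamma$, $\rho=24\sqrt R$ and $X_0=TP_0$. By Lemma \ref{lem:sections},
\[
T(S_{\kappa_0R}(P_0))\subset\cB_{\rho/24}(X_0),\qquad\cB_\rho(X_0)\subset T(S).
\]
By \eqref{eq:change}, Remark \ref{rem:ae} and the continuity of $\partial_{z+}U$, the function $V=U\circ T^{-1}$ lies in $\cS(\cB_\rho^+(X_0),F)$ with $F=(2s)^{-2s}\|f\|_{L^\infty(S\cap\{z=0\})}$.

Passing from $(x,y)\in\cB_\rho(X_0)$ to $(x,|y|)$ does not change $V$ and does not increase the distance to $X_0$. So \eqref{eq:harnack-V} and \eqref{eq:holder-V} hold on the full balls. The first gives \eqref{eq:harnack-U}. For $TP\in\cB_\rho(X_0)$, the second gives \eqref{eq:holder-U} with $\alpha_1=\beta/2$, because
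\[
\frac{|TP-X_0|^2}{\rho^2}\leq\gamma^2\,\frac{\delta_\Phi(P_0,P)}{\hat K_0R}.
\]
For the other points $P\in S$, the left side of this inequality is at least $1$, and \eqref{eq:holder-U} follows from $|U(P)-U(P_0)|\leq2\sup_S|U|$.
\end{proof}

\subsection{Second reduction}

\begin{thm}\label{thm:unit}
There is a universal $C>1$ such that every nonnegative $V\in\cS(\cB_2^+,F)$ satisfies
\[
\sup_{\cB^+_{1/2}}V\leq C\Big(\inf_{\cB^+_{1/2}}V+F\Big).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:balls} from Theorem \ref{thm:unit}]
When $y_0=0$, scaling gives \eqref{eq:harnack-V} with radius $\rho/4$. In general, put $r=\rho/24$. If $y_0\geq4r$, use \eqref{eq:KS}. If $y_0<4r$, use the case just proved and the inclusions
\[
\cB_r^+(X_0)\subset\cB^+_{5r}(x_0,0),\qquad\cB^+_{20r}(x_0,0)\subset\cB^+_\rho(X_0).
\]

For \eqref{eq:holder-V}, we may assume that $V$ is bounded. Let $\rho_k=24^{-k}\rho$, let $M_k$ and $m_k$ be the supremum and infimum of $V$ in $\cB^+_{\rho_k}(X_0)$, and let $\omega_k=M_k-m_k$. By \eqref{eq:harnack-V} for $V-m_k$, we have $M_{k+1}-m_k\leq C(m_{k+1}-m_k+F\rho_k^{2s})$. Hence
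\[
\omega_{k+1}\leq\Big(1-\frac1C\Big)(M_{k+1}-m_k)+F\rho_k^{2s}\leq\Big(1-\frac1C\Big)\omega_k+F\rho_k^{2s}.
\]
Fix $0<\beta<s$ with $24^{-\beta}\geq1-\frac1{2C}$. Induction gives $\omega_k\leq24^{-k\beta}(\omega_0+2CF\rho^{2s})$. For $X\neq X_0$, choose $k$ with $\rho_{k+1}\leq|X-X_0|<\rho_k$ to get \eqref{eq:holder-V}, with a larger $C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harnack chains and explicit barriers}\label{sec:barriers}
%%%%%%%%%%%%%%%%%%%%%%%%

With $H$ as in Theorem \ref{thm:KS}, define $N>0$ by $(4/3)^N=H$.

\begin{lem}\label{lem:chain}
If $V\in\cS(\cB_2^+,F)$ is nonnegative, then
\[
H^{-5}y^N\,V(0,1)\leq V(x,y)\leq H^5y^{-N}\,V(0,1)\quad\hbox{for}~|x|\leq1,~0<y\leq1.
\]
\end{lem}

\begin{proof}
For $X=(x,y)$ in this range, $\cB_{y/2}(X)\subset\cB_2\cap\{y>0\}$, since $\sqrt2+\frac12<2$. By \eqref{eq:KS}, a step of length at most $y/4$ from $X$ changes $V$ by a factor of at most $H$. Four such steps lead from $(0,1)$ to $(x,1)$. If $(3/4)^k<y\leq(3/4)^{k-1}$, then $k$ more steps lead down to $(x,y)$, and $H^{k+4}=H^5(4/3)^{N(k-1)}\leq H^5y^{-N}$.
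\end{proof}

For $0<\eps<1$ and $d=d(x)=1-|x|^2$, define the lens and the barriers by
\[
D=\{(x,y):|x|<1,~0\leq y\leq\eps d(x)\},\qquad\phi_\pm=2d^{\pm N}\pm\eps^{-2}y^2d^{\pm N-2}.
\]

\begin{lem}\label{lem:barriers}
There is a universal $0<\eps<1$ such that, for any coefficients satisfying \eqref{eq:ellipticity},
\[
d^{\pm N}\leq\phi_\pm\leq3d^{\pm N}~\hbox{in}~D,\qquad\cN\phi_\pm=0,\qquad\pm\cL\phi_\pm>0~\hbox{in}~D\cap\{y>0\}.
\]
\end{lem}

\begin{proof}
The first two properties follow from $\eps^{-2}y^2\leq d^2$ and \eqref{eq:powers}. For the third, note that
\[
\partial_{ij}d^q=4q(q-1)d^{q-2}x_ix_j-2qd^{q-1}\delta_{ij}.
\]
So there is a universal $C_1\geq1$ with $|a^{ij}\partial_{ij}d^q|\leq C_1d^{q-2}$ whenever $|x|<1$ and $|q|\leq N+2$. Using \eqref{eq:powers} again,
\begin{align*}
\pm\cL\phi_\pm&=4(1-s)\eps^{-2}d^{\pm N-2}\pm2a^{ij}\partial_{ij}d^{\pm N}+\eps^{-2}y^2a^{ij}\partial_{ij}d^{\pm N-2}\\
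&\geq\big(4(1-s)\eps^{-2}-3C_1\big)d^{\pm N-2}.
\end{align*}
This is positive for $\eps^2=(1-s)/C_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:unit} and Theorem \ref{thm:main}}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem \ref{thm:unit}}

Let $m=V(0,1)$. If $m=0$, then $V=0$ in $\cB^+_{1/2}$ by Lemma \ref{lem:chain} and continuity. Assume then that $m>0$. Take $\eps$ from Lemma \ref{lem:barriers} and put $K=H^5\eps^{-N}$. By Lemma \ref{lem:chain},
\begin{equation}\label{eq:above}
K^{-1}m\,d^N\leq V\leq Km\,d^{-N}\quad\hbox{for}~|x|<1,~\eps d(x)\leq y\leq1.
\end{equation}
Fix $F'>F$. We claim that the functions
\[
W_+=V-\frac m{3K}\phi_++F'(1-y^{2s}),\qquad W_-=Km\,\phi_--V+F'(1-y^{2s})
\]
are nonnegative in $D$. Let $W$ be either one. By Lemma \ref{lem:barriers} and \eqref{eq:powers},
\begin{equation}\label{eq:strict}
\cL W<0~\hbox{in}~D\cap\{y>0\},\qquad\cN W\leq F-F'<0~\hbox{on}~D\cap\{y=0\}.
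\end{equation}
On the top $\{y=\eps d(x)\}$ of the lens, $W\geq0$ by \eqref{eq:above} and the bounds on $\phi_\pm$. As $|x|\to1$ in $D$, we have $\phi_+\to0$ and $\phi_-\to\infty$, while $V$ is nonnegative and bounded on the compact set $\overline D\subset\cB_2^+$. Thus $\liminf_{|x|\to1}W\geq0$.

Consequently, if $W$ were negative somewhere in $D$, it would attain its minimum over $D$ at a point with $|x|<1$ and $0\leq y<\eps d(x)$. At that point, $\cL W\geq0$ if $y>0$, and $\cN W\geq0$ if $y=0$. Both contradict \eqref{eq:strict}, and the claim follows.

Letting $F'\to F$, and using \eqref{eq:above} above the lens, we obtain
\[
\frac m{3K}\,d^N-F\leq V\leq3Km\,d^{-N}+F\quad\hbox{for}~|x|<1,~0\leq y\leq1.
\]
In $\cB^+_{1/2}$ we have $d\geq3/4$, so $d^{-N}\leq H$. Therefore
\[
\sup_{\cB^+_{1/2}}V\leq3KHm+F\leq(3KH)^2\Big(\inf_{\cB^+_{1/2}}V+F\Big)+F.
\]
This proves Theorem \ref{thm:unit}, and with it Theorems \ref{thm:balls} and \ref{thm:extension}.\qed

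\subsection{Proof of Theorem \ref{thm:main}}

Let $V$ be the extension of $u$ in Lemma \ref{lem:extension}. Then
\[
V\in\cS(\cB^+_{2R}(x_0,0),F),\qquad F=\frac{|\Gamma(-s)|}{4^s\Gamma(s)}\|f\|_{L^\infty(B_{2R})}.
\]
Also $|V|\leq\sup_\Omega|u|$, and $V\geq0$ if $u\geq0$. Apply Theorem \ref{thm:balls} with $X_0=(x_0,0)$ and $\rho=2R$, and restrict to $\{y=0\}$, where $V=u$. The Harnack inequality with radius $\rho/4=R/2$ gives \eqref{eq:harnack-u}, and \eqref{eq:holder-V} gives \eqref{eq:holder-u} with $\alpha_0=\beta$.\qed

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The uniformly elliptic Harnack inequality}\label{sec:KS}
%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem \ref{thm:KS}. The argument is not new: it is assembled from those in \cite[Chapter~4]{CC}, \cite{Savin} and \cite{IS}.

Write $\cA v=\tr(AD^2v)+b\cdot\nabla v$. Here a \emph{solution} is a $C^2$ function with $\cA v=0$ for some symmetric $A$ with eigenvalues in $[\lambda,\Lambda]$ and some $|b|\leq1$. If $v$ is a solution, so is $c_1+c_2v(X_0+rX)$ for $0<r\leq1$. All constants depend only on $n,\lambda,\Lambda$.

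\medskip

\noindent{\bf Step 1}. \emph{There are $M>1$ and $0<\mu<1$ such that, if $v\geq0$ is a solution near $\overline\cB_4$ and $\min_{\overline\cB_3}v\leq1$, then $|\{v\leq M\}\cap\cB_1|\geq\mu|\cB_1|$.}

Let $\psi=M(e^{-\tau|X|^2}-e^{-16\tau})$. For $1\leq|X|\leq4$,
\[
\cA\psi\geq Me^{-\tau|X|^2}\big(4\lambda\tau^2-2(n+1)\Lambda\tau-8\tau\big).
\]
Choose $\tau$ and then $M$ so large that $\cA\psi>1$ there and $\psi\geq9$ in $\overline\cB_3$. Put $w=v-\psi$. For $|p|<1$, the function $w-p\cdot X$ is at least $-4$ on $\partial\cB_4$ and at most $-5$ somewhere in $\overline\cB_3$. It thus attains its minimum over $\overline\cB_4$ at an interior point. At that point $w<0$, $\nabla w=p$, $D^2w\geq0$, and
\[
0\leq\tr(AD^2w)=-\cA\psi-b\cdot p\leq1-\cA\psi.
\]
This forces the point to lie in $\cB_1$ and gives $D^2w\leq CI$ there. Hence the image under $\nabla w$ of the Borel set
\[
G=\{X\in\cB_1:v\leq M,~0\leq D^2w\leq CI\}
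\]
contains $\cB_1$. By the area formula, $|\cB_1|\leq\int_G\det D^2w\leq C^{n+1}|G|$.

\medskip

\noindent{\bf Step 2}. \emph{There are $C,\eta>0$ such that, if $v\geq0$ is a solution in $\cB_3$ and $v(0)=1$, then $|\{v>t\}\cap\cB_1|\leq Ct^{-\eta}|\cB_1|$ for all $t>0$.}

Let $E_k=\{v>M^k\}\cap\cB_1$, $k\geq0$. Given $X\in E_k$, let $2r$ be its distance to the compact set $\{v\leq M^k\}\cap\overline\cB_1$. That set contains the origin, so $0<2r\leq|X|$. With $Z=X-rX/|X|$,
\[
\cB_r(Z)\subset\cB_{2r}(X)\cap\cB_1\subset E_k,\qquad\min_{\overline\cB_{3r}(Z)}v\leq M^k,\qquad\overline\cB_{4r}(Z)\subset\cB_3.
\]
By Step 1, rescaled, $E_k\setminus E_{k+1}$ fills at least a fraction $\mu$ of $\cB_r(Z)$. The closed balls $\overline\cB_r(Z)$ cover $E_k$. Vitali's lemma selects a countable disjoint subfamily whose fivefold dilates still cover $E_k$. Therefore $|E_k\setminus E_{k+1}|\geq5^{-n-1}\mu|E_k|$. So $|E_k|\leq(1-5^{-n-1}\mu)^k|\cB_1|$, which gives the assertion.

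\medskip

\noindent{\bf Step 3}. \emph{If $v\geq0$ is a solution in $\cB_3$ and $v(0)=1$, then $v\leq C$ in $\overline\cB_{1/2}$.}

Let $q=(n+1)/\eta$ and let $X_1$ maximize $(1-|X|)^qv(X)$ over $\overline\cB_1$. Put $r=1-|X_1|>0$ and $v_1=v(X_1)>0$. It suffices to bound $r^qv_1$. For $0<\theta<1/3$, define $\sigma>0$ by $1+\sigma=(1-3\theta)^{-q}$. By the choice of $X_1$, the solution $(1+\sigma)v_1-v$ is nonnegative in $\cB_{3\theta r}(X_1)$. It equals $\sigma v_1$ at $X_1$ and exceeds $v_1/2$ wherever $v\leq v_1/2$. By Step 2, rescaled, $\{v\leq v_1/2\}$ fills at most a fraction $C(2\sigma)^\eta$ of $\cB_{\theta r}(X_1)$. Fix $\theta$ so small that this fraction is at most $1/2$. Then Step 2 for $v$ gives
\[
\tfrac12(\theta r)^{n+1}|\cB_1|\leq|\{v>v_1/2\}\cap\cB_1|\leq C(v_1/2)^{-\eta}|\cB_1|,
\]
which bounds $r^qv_1$.

\medskip

To conclude, scale Theorem \ref{thm:KS} so that $r=1$ and $X_0=0$. We may assume $v>0$, by adding a constant that is then sent to zero. For $|X|\leq1$, Step 3 rescaled to $\cB_1(X)$ gives $v(X')\leq Cv(X)$ whenever $|X'-X|\leq1/6$. Any two points of $\overline\cB_1$ are joined by twelve such steps along a segment, so \eqref{eq:KS} holds with $H=C^{12}$.\qed

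\end{document}
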